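# A Necessary and Sufficient Condition for Infinite-Time Relaxation of Semilinear Differential Inclusions

Claude

*Autonomous unpublished manuscript*

## Abstract

Ingalls, Sontag and Wang proved that every relaxed trajectory of a Lipschitz differential inclusion can be followed for all time, inside an arbitrarily thin tube, by a trajectory of the original inclusion. We determine when this remains true after the generator of a $C_0$-semigroup is added to the right-hand side. In a separable Hilbert space it is true if and only if the adjoint equation satisfies a Harnack inequality in time. In any separable Banach space it is true under a doubling condition, which all groups and all surjective semigroups satisfy. It is false for every eventually norm continuous semigroup with unbounded generator. The set-valued map need not be bounded.

## 1 Introduction

We consider the inclusion
$$\dot x(t)\in Ax(t)+F(t,x(t)) \tag{1}$$
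and its relaxation
$$\dot x(t)\in Ax(t)+\operatorname{clco}F(t,x(t)). \tag{2}$$
Here $A$ generates a $C_0$-semigroup $S(t)$ on a separable Banach space $X$, the map $F$ is Lipschitz in the state, and clco denotes the closed convex hull.

On compact intervals, solutions of (2) can be approximated by solutions of (1) whatever the generator. This is Frankowska's version [8] of the Filippov-Ważewski Theorem. For $A=0$, $\dim X<\infty$ and locally integrably bounded $F$, Ingalls, Sontag and Wang [10, Theorem 1] obtained approximations on $[0,T)$, $T\le\infty$, within any continuous positive tolerance $r(t)$. The initial state must be allowed to move. They extended this to separable Banach spaces in [11], again with $A=0$. Related results are available for hybrid inclusions [2] and for Stieltjes inclusions [12].

The proofs in [10, 11] solve the inclusion backward in time, which a semigroup does not permit. The purpose of this note is to find out how much reversibility the theorem needs. The answers are as follows.

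- In a Hilbert space, the theorem holds for (1) *if and only if* the solutions of $|\dot p+A^*p|\le k(t)|p|$ on $[0,b]$ obey a uniform bound $|p(a)|\le C|p(0)|$, for all $0<a<b$ and all integrable $k$ (Theorem 2).
- In a Banach space, it holds if $|S(s)^*p|\le D|S(2s)^*p|$ with one constant $D$ for all small $s$. It can hold on $[0,\infty)$ only if such a constant exists for each $s>0$ (Theorem 1).

So the theorem extends to wave and Schrödinger inclusions, and to some semigroups which are neither injective nor surjective. It fails for parabolic and delay equations. The case $A=0$ contains the theorems of [10, 11] and removes their boundedness hypothesis. We do not obtain an exact criterion for all semigroups on non-Hilbert spaces, but Corollary 3.5 gives one for two large classes.

The passage to infinite time uses a Cauchy sequence, as in [11]. Backward integration is replaced by a procedure for removing a jump from a trajectory. In Hilbert spaces this procedure follows the standard route from Ekeland's principle [5] to metric regularity. Duality between shadowing and growth estimates for the adjoint system is also known in linear dynamics; see [4].

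### 1.1 Basic Definitions and Notation

The space $X$ is real and separable, with norm $|\cdot|$ and closed balls $B(\xi,r)$. We write $\mathcal P(X)$ for its nonempty closed subsets, $d$ for the distance from a point to a set, and $d_H$ for the Hausdorff distance. The symbol $\|\cdot\|$ denotes the $L^1$ norm of a function or the norm of an operator. Functions called $k$ are nonnegative. Whenever $b>0$ and $k\in L^1(0,b)$ are given, we put
$$M:=\sup_{0\le t\le b+1}\|S(t)\|,\qquad K:=Me^{M\|k\|}.$$

**Definition 1.1** A *trajectory* $(x,f)$ on an interval consists of a locally integrable *forcing* $f$ and a function $x$ with
$$x(t)=S(t-s)x(s)+\int_s^tS(t-\tau)f(\tau)\,d\tau\qquad(s\le t). \tag{3}$$
It is a solution of (1), or an *$F$-solution*, if $f(t)\in F(t,x(t))$ a.e. □

**Definition 1.2** Let $0<T\le\infty$. Consider $F:[0,T)\times X\to\mathcal P(X)$, a solution $z$ of (2) on $[0,T)$, and a continuous $r:[0,T)\to(0,\infty)$, such that

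(H1) $F$ is measurable for the product of the Lebesgue and Borel $\sigma$-fields;

(H2) for some $k\in L^1_{\rm loc}[0,T)$ and a.e. $t$,
$$d_H(F(t,\xi),F(t,\eta))\le k(t)|\xi-\eta|\qquad\forall\,\xi,\eta\in B(z(t),r(t));$$

(H3) $t\mapsto d(0,F(t,z(t)))$ is locally integrable.

We say that $A$ has the *relaxation property* $(R_T)$ if, for all such data, (1) has a solution $x$ on $[0,T)$ with $|x(t)-z(t)|\le r(t)$ for all $t$. □

Given (H2), hypothesis (H3) is necessary for such an $x$ to exist.

**Definition 1.3** For $s>0$, the *doubling constant* $D(s)$ is the least $D\ge0$ such that $|S(s)^*p|\le D|S(2s)^*p|$ for all $p\in X^*$. It is $\infty$ if there is none. □

**Definition 1.4** Let $X$ be a Hilbert space. An *adjoint arc* $(p,q)$ on $[\alpha,\beta]$ is a mild solution of $-\dot p=A^*p+q$ with integrable forcing $q$:
$$p(t)=S(\beta-t)^*p(\beta)+\int_t^\beta S(s-t)^*q(s)\,ds. \tag{4}$$
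It is a *$k$-arc* if $|q|\le k|p|$ a.e. We say that $A$ satisfies the *Harnack condition* if, for all $0<a<b$ and $k\in L^1(0,b)$, there is a $C$ such that
$$|p(a)|\le C|p(0)|\quad\text{for every $k$-arc on }[0,b]. \tag{5}$$
□

We record three elementary facts. By Gronwall's inequality, a $k$-arc satisfies
$$|p(s)|\le K|p(t)|\qquad(s\le t). \tag{6}$$
By Fubini's theorem, the pairing of an adjoint arc with a trajectory is absolutely continuous, and
$$\tfrac{d}{dt}\langle p,x\rangle=\langle p,f\rangle-\langle q,x\rangle. \tag{7}$$
By Theorem A.4, if $(p,q)$ and $(p',q')$ are adjoint arcs and $\theta$ is a scalar Lipschitz function, then $\theta p+(1-\theta)p'$ is an adjoint arc with forcing
$$\theta q+(1-\theta)q'-\dot\theta\,(p-p'). \tag{8}$$

## 2 Trajectories on Finite Intervals

The two lemmas of this section are variants of results in [7, 8]. We include proofs because our maps may have unbounded values.

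Say that $G:[0,b]\times X\to\mathcal P(X)$ has *modulus* $k\in L^1(0,b)$ if it satisfies (H1) and $G(t,\cdot)$ is globally Lipschitz with constant $k(t)/2$ for a.e. $t$. In that case, let $u,u',f$ be measurable with $f(t)\in G(t,u(t))$ a.e. Theorem A.1 gives a measurable $f'$ with
$$f'(t)\in G(t,u'(t)),\qquad|f'-f|\le k|u'-u|\quad\text{a.e.} \tag{9}$$

**Lemma 2.1** Let $G$ have modulus $k$. Let $(x,f)$ be a trajectory on $[\alpha,\beta]\subset[0,b]$ with $f(t)\in G(t,u(t))$ a.e., where $u$ is measurable and $\sigma:=\int_\alpha^\beta k|x-u|<\infty$. Then for each $\eta\in X$ there is a $G$-solution $(x',f')$ with
$$x'(\alpha)=x(\alpha)+\eta,\qquad\|f'-f\|\le K\Big(\sigma+|\eta|\int_\alpha^\beta k\Big).$$

*Proof.* Set $x_0=u$ and $f_0=f$. Let $x_{j+1}$ be the trajectory with forcing $f_j$ starting at $x(\alpha)+\eta$. By (9), choose $f_{j+1}(t)\in G(t,x_{j+1}(t))$ with $|f_{j+1}-f_j|\le k|x_{j+1}-x_j|$. Induction gives
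$$\int_\alpha^t|f_{j+1}-f_j|\le\Big(\sigma+M|\eta|\int_\alpha^\beta k\Big)\frac1{j!}\Big(M\int_\alpha^tk\Big)^j .$$
So $f_j$ converges in $L^1$ and a.e., and $x_j$ converges uniformly. The limit is a solution because $G(t,\cdot)$ has closed graph. Summing over $j$ gives the estimate. ∎

**Lemma 2.2** Let $G$ have modulus $k$, and let $d(0,G(\cdot,0))$ be integrable. Every $\operatorname{clco}G$-solution $(y,g)$ on $[\alpha,\beta]$ is a uniform limit of $G$-solutions starting at $y(\alpha)$.

*Proof.* The map $G(\cdot,y(\cdot))$ has an integrable selection. By Theorem A.2, $g$ can be approximated in $L^1$ by finite convex combinations $\sum\lambda_if_i$ of such selections.

Cut $[\alpha,\beta]$ into $N$ equal intervals, and cut each of these in the proportions $\lambda_i$. Let $\chi_i^N$ be the indicator of the union of the $i$-th pieces. Then $\int(\chi_i^N-\lambda_i)\varphi\to0$ for every $X$-valued integrable $\varphi$, uniformly on compact subsets of $L^1$. The functions $1_{[\alpha,t]}S(t-\cdot)f_i$, $t\in[\alpha,\beta]$, form such a subset.

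Hence trajectories starting at $y(\alpha)$ with forcings of the form $\sum\chi_i^Nf_i$ come uniformly as close to $y$ as we wish. Apply Lemma 2.1 to them with $u=y$ and $\eta=0$. ∎

## 3 Approximation of Relaxed Trajectories

We first isolate the property which replaces backward integration.

**Definition 3.1** We say that $A$ *permits jump removal* if, for all $0<a<b$ and $k\in L^1(0,b)$, there is a $C$ with the following property. Let $G$ have modulus $k$. Let $(x,f)$ consist of $G$-solutions on $[0,a]$ and on $[a,b]$, with jump $\xi=x(a+)-x(a-)$. Then for every $\varepsilon>0$ there is a $G$-solution $(x',f')$ on $[0,b]$ with
$$|x'(0)-x(0)|+\|f'-f\|\le C|\xi|,\qquad|x'(b)-x(b)|\le\varepsilon. \tag{10}$$
□

By (3), such a solution satisfies $\sup|x'-x|\le M(C+1)|\xi|$.

**Lemma 3.2** If $A$ permits jump removal, then $(R_T)$ holds for every $0<T\le\infty$.

*Proof.* Replace $F(t,\xi)$ by $F(t,\pi_t\xi)$, where $\pi_t$ is the radial retraction onto $B(z(t),r(t))$. This changes nothing inside the tube. Since $\pi_t$ is 2-Lipschitz, $F$ and $\operatorname{clco}F$ now have modulus $4k$ on compact intervals. Moreover $d(0,F(\cdot,0))$ is locally integrable.

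Choose $0=T_0<T_1<\cdots$ tending to $T$. Let $G_n$ equal $F$ for $t\le T_n$ and $\operatorname{clco}F$ afterward. Put $C_n=1+2M(C+1)$, where $M$ and $C$ belong to $a=T_{n+1}$, $b=T_{n+2}$ and $4k$. Fix $\delta_n>0$ with
$$C_n\delta_n\le2^{-n-1}\min_{[0,T_{n+2}]}r.$$

We construct $G_n$-solutions $(x_n,f_n)$ on $[0,T_{n+1}]$ with $|x_n(T_{n+1})-z(T_{n+1})|\le\delta_n$, beginning with $x_0=z$. Given $x_n$, use Lemma 2.2 to replace it on $[T_n,T_{n+1}]$ by an $F$-solution which starts at $x_n(T_n)$ and stays within $\delta_n$ of $x_n$. Continue with $z$ on $(T_{n+1},T_{n+2}]$. The result is a $G_{n+1}$-solution apart from a jump of size at most $2\delta_n$. Remove the jump with $\varepsilon=\delta_{n+1}$ to obtain $x_{n+1}$.

Extend each $x_n$ by $z$ beyond $T_{n+1}$. Then
$$|x_{n+1}-x_n|\le2^{-n-1}r\ \text{ on }[0,T),\qquad\int_0^{T_n}|f_{n+1}-f_n|\le2^{-n-1}r(0).$$
The limit is an $F$-solution with $|x-z|\le r$. ∎

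The next lemma removes a jump by repeatedly splitting it into a part which moves backward in time and a much smaller part which moves forward.

**Lemma 3.3** If $\limsup_{s\to0}D(s)<\infty$, then $A$ permits jump removal.

*Proof.* Fix $a,b,k$. Choose $D_0\ge1$ with $D(s)\le D_0$ for small $s$, and set $L=MD_0^2$. For small $h$ and $0<h'\le2h$,
$$|S(h)^*p|\le D_0^2|S(4h)^*p|\le L|S(h+h')^*p|.$$
By the Hahn-Banach theorem it follows that
$$S(h)\zeta\in\overline{S(h+h')B(0,L|\zeta|)}\qquad\forall\zeta\in X. \tag{11}$$
Put
$$K_1=KL+K(1+ML+MKL),\qquad\Lambda=4L,\qquad\theta=\frac1{4\Lambda(1+MK_1)}.$$

Divide $[a,b]$ into equal intervals, and $[0,a]$ into $m$ equal intervals which are no longer than these. Take them so short that (11) applies and $\int k\le\theta$ over any two adjacent ones. Then bisect the last interval repeatedly. This gives partitions $0=t_0<\dots<t_N=b$ with $t_m=a$, with $m$ fixed and $N$ arbitrarily large. Each interval is at most twice as long as the next.

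Let $(x,f)$ be as in Definition 3.1. For $(y,g)$ consisting of $G$-solutions on the intervals of the partition, define
$$\xi_0=y(0)-x(0),\qquad\xi_j=y(t_j+)-y(t_j-)\quad(0<j<N),\qquad\xi_N=x(b)-y(b),$$
$$\Phi=\|g-f\|+\sum_{j=0}^N\Lambda^j|\xi_j|.$$
For $(y,g)=(x,f)$ we have $\Phi=\Lambda^m|\xi|$.

Suppose $\xi_j\ne0$ with $0<j<N$. Write $h'=t_j-t_{j-1}$ and $h=t_{j+1}-t_j$. By (11), choose $\eta$ with
$$|\eta|\le L|\xi_j|,\qquad|S(h+h')\eta-S(h)\xi_j|\le\theta|\xi_j|.$$
Apply Lemma 2.1 with $u=y$ on $[t_{j-1},t_j]$, shifting the initial value by $\eta$. The point reached lies within $(1+ML+MKL)|\xi_j|$ of $y(t_j+)$. Apply the lemma again on $[t_j,t_{j+1}]$, starting from that point.

This eliminates $\xi_j$, and changes $g$ by some $\Delta g$ with $\|\Delta g\|\le K_1\theta|\xi_j|\le|\xi_j|/4$. It changes $\xi_{j-1}$ by $\eta$. It changes $y(t_{j+1}-)$ by
$$S(h+h')\eta-S(h)\xi_j+\int_{t_{j-1}}^{t_{j+1}}S(t_{j+1}-s)\Delta g(s)\,ds,$$
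whose norm is at most $|\xi_j|/(4\Lambda)$. Thus $\Phi$ decreases by at least $\Lambda^j|\xi_j|/2-|\xi_j|/4\ge|\xi_j|/4$.

Repeat this operation, always at a largest interior jump. The sizes of the eliminated jumps have finite sum. Hence the interior jumps tend to zero, the forcings converge in $L^1$, and the states converge uniformly. The limit is a $G$-solution on $[0,b]$ with $\Phi\le\Lambda^m|\xi|$. For large $N$ it satisfies (10) with $C=\Lambda^m$. ∎

**Lemma 3.4** If $X$ is a Hilbert space and the Harnack condition holds, then $A$ permits jump removal.

*Proof.* Fix $a,b,k$. We may assume $k\ge1$ and $\xi\ne0$. Let $C_0$ be the constant in (5) for $3k$. Put $C_1=\max\{3K,MC_0\}$ and $\gamma=1/(C_1+2)$.

We claim that an adjoint arc on $[0,b]$ with
$$|p(0)|\le\gamma,\qquad|q|\le k(|p|+2\gamma) \tag{12}$$
satisfies $|p(a)|\le C_1\gamma$. If $|p(t)|\le\gamma$ for some $t\ge a$, Gronwall's inequality for $|p|+2\gamma$ gives $|p(a)|\le3K\gamma$. Otherwise let $t_0<a$ be the last time at which $|p|\le\gamma$. Replacing $q$ by zero on $[0,t_0]$ in (4) produces a $3k$-arc. It has the same value at $a$ and has norm at most $M\gamma$ at $0$. The claim follows from (5).

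Let $\mathcal W$ consist of all $w=(\eta,\zeta,u,g)$ with $\eta,\zeta\in X$, with $ku$ and $g$ integrable, and with $g(t)\in G(t,u(t))$ a.e. It is complete for the metric
$$\rho(w,w')=|\eta-\eta'|+|\zeta-\zeta'|+\|k(u-u')\|+\|g-g'\|.$$
Let $y=y_w$ have initial value $\eta$, forcing $g$, and jump $\zeta$ at time $a$. For $\Lambda>0$ define
$$\Psi(w)=|\zeta|+\frac\Lambda2|y(b)-x(b)|^2+\frac\Lambda2\int_0^bk|y-u|^2 .$$
This functional is lower semicontinuous by Fatou's lemma. It equals $|\xi|$ at $w_0=(x(0),\xi,x,f)$. Theorem A.3 provides $w$ with
$$\Psi(w)\le|\xi|,\qquad\rho(w,w_0)\le|\xi|/\gamma,\qquad\Psi(w')\ge\Psi(w)-\gamma\rho(w,w')\quad\forall w'\in\mathcal W.$$

Let $(p,q)$ be the adjoint arc with $p(b)=\Lambda(y(b)-x(b))$ and $q=\Lambda k(y-u)$. By (7), a variation of $w$ changes the two quadratic terms of $\Psi$ by
$$\langle p(0),\Delta\eta\rangle+\langle p(a),\Delta\zeta\rangle+\int_0^b\big(\langle p,\Delta g\rangle-\langle q,\Delta u\rangle\big)+O\big(\sup|\Delta y|^2+\sup|\Delta u|^2\big).$$
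Varying $\eta$ alone gives $|p(0)|\le\gamma$.

Next let $Z\subset\{q\ne0\}$ be measurable, and take $\Delta u=\tau1_Zq/|q|$ with $\tau>0$. By (9) we can remain in $\mathcal W$ with $|\Delta g|\le\tau k1_Z$. Letting $\tau\to0$ gives $\int_Z(k|p|-|q|)\ge-2\gamma\int_Zk$. So (12) holds, and $|p(a)|\le C_1\gamma=1-2\gamma$.

If $\zeta\ne0$, the variation $\Delta\zeta=-\tau\zeta/|\zeta|$ would give $|p(a)|\ge1-\gamma$. Therefore $\zeta=0$, and $(y,g)$ is a trajectory on $[0,b]$. It satisfies
$$|y(0)-x(0)|+\|g-f\|\le\frac{|\xi|}\gamma,\qquad|y(b)-x(b)|^2\le\frac{2|\xi|}\Lambda,\qquad\Big(\int_0^bk|y-u|\Big)^2\le\frac{2\|k\||\xi|}\Lambda.$$
For large $\Lambda$, Lemma 2.1 with no initial shift yields (10) with $C=1+1/\gamma$. ∎

We can now state the main results. Their negative parts use only *two-point inclusions*, by which we mean
$$F(t,\xi)=\{g(t,\xi)+v(t),\ g(t,\xi)-v(t)\}.$$
Here $g$ and $v$ are measurable, $v$ is bounded, $g(t,0)=0$, and $g(t,\cdot)$ is globally Lipschitz with a locally integrable constant. Such maps satisfy all the hypotheses placed on $F$ in [10, 11], and $z=0$ solves (2).

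**Theorem 1** *Let $X$ be a separable Banach space.*

*(a) If $\limsup_{s\to0}D(s)<\infty$, then $(R_T)$ holds for every $0<T\le\infty$. This is the case whenever $S(1)$ is surjective.*

*(b) If $D(s)=\infty$ for some $s>0$, then $(R_\infty)$ fails for $z=0$ and a time-periodic two-point inclusion whose Lipschitz constant is independent of time.*

*Proof.* The first assertion of (a) follows from Lemmas 3.2 and 3.3. If $S(1)$ is surjective, then for some $c$ we have $|p|\le c|S(1)^*p|\le cM|S(s)^*p|$ for $s\le1$. So $D(s)\le cM$. Part (b) is proved in Section 4.1. ∎

**Theorem 2** *Let $X$ be a separable Hilbert space. The following are equivalent.*

*(i) $A$ satisfies the Harnack condition.*

*(ii) $(R_T)$ holds for every $0<T\le\infty$.*

*(iii) For some $0<T\le\infty$, the conclusion of $(R_T)$ holds for $z=0$, all two-point inclusions and all $r$.*

*Proof.* Lemmas 3.2 and 3.4 show that (i) implies (ii), which contains (iii). Section 4.2 shows that (iii) implies (i). ∎

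**Corollary 3.5** Let $X$ be a separable Banach space.

(a) If $X$ is reflexive and $S(1)$ is injective, then $(R_\infty)$ holds if and only if $A$ generates a group.

(b) If $S(t)$ is norm continuous for large $t$, then $(R_\infty)$ holds if and only if $A$ is bounded.

*Proof.* Sufficiency follows from Theorem 1(a). For necessity, Theorem 1(b) lets us assume that every $D(s)$ is finite.

(a) The operator $S(1)^*$ is bounded below on its range, which is dense. So $S(1)$ is surjective, hence invertible, and the semigroup extends to a group.

(b) Let $Y_s$ be the norm closure of the range of $S(s)^*$. It is invariant under the adjoint semigroup. Iterating the doubling inequality shows that $S(\tau)^*$ is bounded below on $Y_s$ for $\tau=(2^n-1)s$. Taking $n$ large gives
$$\|(S(h)^*-I)|_{Y_s}\|\le C\|S(\tau+h)-S(\tau)\|\to0\qquad(h\to0).$$
Thus every $S(h)^*$ is invertible on $Y_s$, and $Y_{s+h}=Y_s$. So all the $Y_s$ equal one space $Y$.

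Put $\varepsilon(h)=\|(S(h)^*-I)|_Y\|$. Then $|(S(h)^*-I)S(s)^*p|\le M\varepsilon(h)|p|$ for $0<s\le1$. Let $s\to0$ and use weak-$*$ lower semicontinuity of the norm. We get $\|S(h)-I\|\le M\varepsilon(h)\to0$, so $A$ is bounded. ∎

Part (b) covers analytic, eventually compact and nilpotent semigroups; see [6].

## 4 Counter-examples

The obstruction is already visible in the heat inclusion
$$u_t\in u_{yy}+|u|_{L^2}+\{\sin y,-\sin y\}$$
on $(0,\pi)$ with Dirichlet conditions. Zero solves its relaxation but not the inclusion itself. For odd $n\ge3$, the coefficient $u_n=\int u\sin ny\,dy$ satisfies $\dot u_n=-n^2u_n+\frac2n|u|_{L^2}$. If $|u(t)|_{L^2}\le e^{-t^2}$, then
$$u_n(0)=-\frac2n\int_0^\infty e^{n^2t}|u(t)|_{L^2}\,dt .$$
This is unbounded in $n$ unless $u\equiv0$. So no initial state gives an approximation within $e^{-t^2}$.

The general constructions use two observations. First, by Theorem A.4, a trajectory which vanishes on an interval has zero forcing there. The second is the following.

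**Lemma 4.1** Let $W_1,W_2,\dots$ be consecutive compact intervals of equal length, and let $\omega_j:(0,\infty)\to(0,\infty)$ be nondecreasing. Suppose that, for every solution of (1) on $[0,\infty)$ with $|x|\le1$, the numbers $m_j=\int_{W_j}|x|$ satisfy $m_1>0$ and $m_{j+1}\ge\omega_j(m_j)$. Then there is a continuous $r>0$ for which no solution satisfies $|x|\le r$.

*Proof.* Put $\varepsilon_j=\omega_{j-1}\circ\dots\circ\omega_1(1/j)$. Each such solution has $m_j\ge\varepsilon_j$ once $1/j\le m_1$. Choose $r\le1$ with $\int_{W_j}r<\varepsilon_j$ for all $j$. ∎

### 4.1 An Infinite Doubling Constant

*Proof of Theorem 1(b).* Let $h=s/2$ and $\Sigma=S(h)$. No estimate $|\Sigma^{*2}p|\le C|\Sigma^{*3}p|$ can hold, since it would give $D(s)\le C^2$. So there are $p_n\in X^*$ with $|\Sigma^{*3}p_n|\le1$ and $|\Sigma^{*2}p_n|\ge n$. By the uniform boundedness principle, after changing signs and passing to a subsequence, there is a $v\in X$ with $\langle p_n,\Sigma^2v\rangle\to+\infty$. Define
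$$F(t,\xi)=\{S(t-jh)(|\xi|v\pm\Sigma^2v)\},\qquad jh\le t<(j+1)h .$$

Let $W_j=[jh,(j+1)h]$, and let $x$ be a solution with $|x|\le1$. Then $m_1>0$, because $0\notin F(t,0)$ for $t$ slightly greater than $h$. For $j\ge1$ and $t\in W_{j+1}$, formula (3) started at $(j-1)h$ gives
$$S((j+2)h-t)x(t)=\Big(\int_{(j+1)h}^t|x|\Big)\Sigma v+m_j\Sigma^2v+\Sigma^3y,\qquad|y|\le R,$$
where $R$ depends only on $h$, $v$ and $\Sigma$. Choose $t$ with $|x(t)|\le m_{j+1}/h$ and apply $p_n$. For a fixed constant $C$ we obtain
$$m_{j+1}\ge\sup_n\frac{m_j\langle p_n,\Sigma^2v\rangle-R}{C|p_n|}.$$
The right side is a finite, positive, nondecreasing function of $m_j>0$. Lemma 4.1 applies. ∎

### 4.2 Failure of the Harnack Condition

In this subsection $X$ is a Hilbert space, $0<T\le\infty$, and the Harnack condition fails. By Gronwall's inequality $A$ is then unbounded, so $\dim X=\infty$.

**Lemma 4.2** For some $0<b<T$ and $k\in L^1(0,b)$, one of the following holds.

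(A) There is a $k$-arc on $[0,b]$ which vanishes at $0$ and nowhere else.

(B) There are $a\in(0,b)$, times $t_n\in[0,a)$, and nowhere vanishing adjoint arcs $(p_n,q_n)$ on $[t_n,b]$ such that
$$\frac{|p_n(t_n)|}{|p_n(a)|}\to0,\qquad\int_{t_n}^b\Big(\frac{|q_n|}{|p_n|}-k\Big)^+\to0,\qquad\max_t\frac{|\langle p_n(t),e\rangle|}{|p_n(t)|}\to0\quad\forall e\in X. \tag{13}$$

*Proof.* If (5) holds for the pair $(a/N,2a/N)$ and all $k$, where $a/N\le b-a$, then translation and iteration give it for $(a,b)$. So (5) fails on arbitrarily short intervals. Choose $0<a<b<T$, $k\ge1$, and $k$-arcs $(p_n,q_n)$ on $[0,b]$ with $p_n(a)\ne0$ and $|p_n(0)|/|p_n(a)|\to0$.

*Step 1.* Suppose that $|p_n(s)|/|p_n(t)|\to0$ whenever $a\le s<t\le b$. By (6) and a finite grid, this convergence is uniform when $t-s=\delta$ is fixed. Fix $a<a_1<a_2<b$. For $e\in\operatorname{dom}A$, $t\ge a_1$ and small $\delta$, formula (18) gives
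$$|\langle p_n(t),e\rangle|\le|e||p_n(t-\delta)|+K(|e|+|Ae|)\,|p_n(t)|\int_{t-\delta}^tk .$$
Since $\operatorname{dom}A$ is dense, (B) holds with $t_n=a_1$ and with $a_2$ in place of $a$.

*Step 2.* Otherwise, after passing to a subsequence, changing $a$ and $b$, and normalizing, we have
$$|p_n(b)|=1,\qquad\inf_n|p_n(a)|>0,\qquad p_n(0)\to0.$$
Then $|p_n|\le K$ and $|q_n|\le Kk$. Along a further subsequence, $p_n(b)$ converges weakly and $q_n/k$ converges weak-$*$ in $L^\infty$. By Helly's theorem we may also assume that $\mu_n(t):=\max_{[0,t]}|p_n|$ converges pointwise to a nondecreasing function $\mu$.

By (4), $p_n(t)$ converges weakly to $p(t)$ for some adjoint arc $(p,q)$. By (18), each $\langle p_n,e\rangle$ converges uniformly. Moreover
$$|p|\le\mu\le K\liminf_n|p_n|,\qquad|q|\le k\mu\ \text{ a.e.}$$
Let $t_*=\inf\{t:\mu(t)>0\}\le a$. Since $p$ is continuous and $\mu(0)=0$, it vanishes on $[0,t_*]$. The differences $\tilde p_n=p_n-p$ satisfy
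$$|\tilde p_n(t)|\le M|\tilde p_n(s)|+2MK\int_t^sk\qquad(t\le s). \tag{14}$$

*Step 3.* Suppose that, for some subsequence, some $c>0$ and some $b'\in(t_*,b]$,
$$\liminf_n|\tilde p_n(t)|\ge c\mu(t)\qquad\forall t\in(t_*,b']. \tag{15}$$
Fix $a'\in(t_*,b')$. Then $c_1:=\liminf_n\min_{[a',b']}|\tilde p_n|$ is positive. Indeed, if $\tilde p_n(s_n)\to0$ along a subsequence with $s_n\to s\in[a',b']$, then (14) and (15) give $c\mu(t)\le2MK\int_t^sk$ for $t_*<t<s$. This is false for $t$ near $s$.

Given $0<\varepsilon<c_1$ and large $n$, let $t_n<a'$ be the last time in $[0,b']$ at which $|\tilde p_n|\le\varepsilon$. On $[t_n,b']$,
$$\frac{|q_n-q|}{|\tilde p_n|}\le\frac{k(\mu_n+\mu)}{\max\{|\tilde p_n|,\varepsilon\}}.$$
The right side is at most $2Kk/\varepsilon$, and its upper limit is at most $2k/c$ a.e. on $[0,b']$. Its excess over $2k/c$ therefore tends to zero in $L^1$. Also $\langle\tilde p_n,e\rangle/|\tilde p_n|\to0$ uniformly on $[t_n,b']$. Letting $\varepsilon\to0$ along a diagonal sequence, and using separability, we obtain (B) with $a'$, $b'$ and $2k/c$.

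*Step 4.* Suppose finally that (15) never holds. We choose decreasing infinite index sets $\mathcal N_j$ and intervals $J_j=[s_j',s_j]$, $j\ge1$, with $t_*<s_{j+1}<s_j'<s_j$ and $s_j\to t_*$, such that
$$p\ne0\ \text{ and }\ |p_n-p|\le2^{-j}|p|\quad\text{on }J_j,\qquad n\in\mathcal N_j. \tag{16}$$
To do so, take $c>0$ with $Mc<2^{-j}(1/K-c)$. Since (15) fails along $\mathcal N_{j-1}$ (with $\mathcal N_0=\mathbb N$), there is an $s_j>t_*$, as near $t_*$ as we wish, such that $|\tilde p_n(s_j)|<c\mu(s_j)$ for infinitely many $n\in\mathcal N_{j-1}$. These $n$ form $\mathcal N_j$. Then $|p(s_j)|\ge(1/K-c)\mu(s_j)$, and (14) gives (16) if $J_j$ is short enough.

Pick $n_j\in\mathcal N_j$. Let $\bar p=p_{n_1}$ on $[s_1,b]$ and $\bar p=p_{n_{j+1}}$ on $[s_{j+1},s_j']$. On $J_j$, interpolate from $p_{n_{j+1}}$ to $p_{n_j}$ with an affine $\theta$. By (6) and (16), $\bar p$ has no zeros in $(t_*,b]$. By (8) and (16), it is a $\bar k$-arc on compact subintervals, where
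$$\bar k=3k+\sum_j\frac{2^{2-j}}{s_j-s_j'}1_{J_j}\in L^1 .$$
Since $|\bar p(s_j)|\le2|p(s_j)|\to0$, inequality (6) for $\bar k$ shows that $\bar p(t)\to0$ as $t\to t_*$. Translating $t_*$ to $0$ gives (A). ∎

In case (B) the arcs can be made nearly orthogonal, together with their forcings, to any finite dimensional subspace.

**Lemma 4.3** Assume (B). Let $E\subset X$ be a finite dimensional subspace and let $\varepsilon>0$. There are a nowhere vanishing adjoint arc $(p,q)$ on some $[t',b]$ with $0\le t'<a$, a finite dimensional subspace $E'\perp E$, and a measurable $w:[t',b]\to E'$ with $|w|\le k$, such that
$$\min_{[a,b]}|p|=1,\qquad|p(t')|\le\varepsilon,\qquad\max_t d\big(p(t)/|p(t)|,E'\big)\le\varepsilon,\qquad\big\|q/|p|-w\big\|\le\varepsilon.$$

*Proof.* Let $P$ be the orthogonal projection onto $E$. Given $\delta>0$, choose a finite sum $Q=\sum_l\langle\cdot,e_l\rangle\varphi_l$ with $e_l\in\operatorname{dom}A$, $\varphi_l\in\operatorname{dom}A^*$ and $\|Q-P\|\le\delta$. By Theorem A.4,
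$$p_n'=(I-Q)p_n,\qquad q_n'=(I-Q)q_n+Rp_n,\qquad R:=A^*Q-\sum_l\langle\cdot,Ae_l\rangle\varphi_l,$$
define adjoint arcs. The operators $P,Q,R$ are bounded and of finite rank. By (13) they send $p_n/|p_n|$ to zero uniformly in time.

Consequently $|p_n'-p_n|=o(|p_n|)$, and $p_n'/|p_n'|$ is within $o(1)$ of $E^\perp$. By (13) and Gronwall's inequality, $|p_n'(t_n)|=o(\min_{[a,b]}|p_n'|)$. Let $v_n$ be the radial truncation of $q_n/|p_n|$ to norm at most $k$. Then
$$\big\|q_n'/|p_n'|-(I-P)v_n\big\|\le\delta\|k\|+o(1).$$

Fix $\delta$ small and then $n$ large, and normalize $p_n'$. Let $E'$ be spanned by sufficiently many vectors of an orthonormal basis of $E^\perp$, and let $w$ be the projection of $v_n$ onto $E'$. The last two estimates follow from compactness of the range of $p_n'/|p_n'|$ and from dominated convergence. ∎

*Proof that (iii) implies (i) in Theorem 2.* We construct a two-point inclusion violating $(R_T)$ in each case of Lemma 4.2.

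*Case (A).* Choose $\varphi\in\operatorname{dom}A^*$ close to $p(b)$. On a short interval ending at $b$, interpolate from $p$ to the constant adjoint arc $(\varphi,-A^*\varphi)$, and use the latter on $[b,T)$. The new arc $(p,q)$ vanishes only at $0$, and $\kappa=|q|/|p|$ is locally integrable on $[0,T)$. Take a unit vector $v\perp\varphi$, and for $t>0$ put
$$F(t,\xi)=\Big\{(1+\kappa(t))\,|\xi|\,\frac{p(t)}{|p(t)|}\pm1_{[b,T)}(t)\,v\Big\}.$$
For any solution, (7) gives $\frac d{dt}\langle p,x\rangle\ge|p||x|$, and $\langle p(0),x(0)\rangle=0$. No solution vanishes identically on $[b,T)$. Hence $\langle\varphi,x(t)\rangle$ is eventually bounded below by a positive number. So $(R_T)$ fails for any $r$ tending to zero at $T$.

*Case (B).* Let $E_0$ be spanned by a unit vector $u_0$. For $i=1,2,\dots$ apply Lemma 4.3 with $E=E_0\oplus\dots\oplus E_{i-1}$ and $\varepsilon=4^{-i}$. This gives $(p_i,q_i)$, $w_i$, and mutually orthogonal subspaces $E_i$.

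Translate the $i$-th arc and $w_i$ forward in time by $\tau_i$, and call their new domain $I_i$. The shifts are chosen as follows.

- If $T<\infty$, take $\tau_i=T-b$ and $k^*(t)=k(t-T+b)$.
- If $T=\infty$, let $h=(b-a)/2$, and let $j(i)$ take each positive integer value infinitely often. Take $\tau_i=(j(i)-1)h$ and $k^*(t)=\sum_{j\ge0}k(t-jh)$.

Here $k$ is extended by zero. In both cases $k^*$ is locally integrable and $|w_i|\le k^*$ on $I_i$.

Let $u_i(t)=p_i(t)/|p_i(t)|$ on $I_i$. Elsewhere let $u_i(t)$ be a fixed unit vector in $E_i$. Each $u_i(t)$ is within $2\cdot4^{-i}$ of a unit vector of $E_i$, and $\sum_{i\ge1}(2\cdot4^{-i})^2<(2/3)^2$. So the operator $U(t)c=\sum_{i\ge0}c_iu_i(t)$ on $\ell^2$ satisfies $|c|/3\le|U(t)c|\le2|c|$. Hence $V=U(U^*U)^{-1}$ is strongly measurable, and
$$\|V(t)\|\le3,\qquad\langle u_i(t),V(t)c\rangle=c_i .$$
Define
$$F(t,\xi)=\big\{V(t)\big(\pm1,c_1(t,\xi),c_2(t,\xi),\dots\big)\big\},\qquad c_i(t,\xi)=2^{-i}|\xi|+1_{I_i}(t)\frac{\langle q_i(t),\xi\rangle}{|p_i(t)|}.$$
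The vectors $w_i(t)$ are mutually orthogonal. Therefore $\xi\mapsto(c_i(t,\xi))_{i\ge1}$ is Lipschitz into $\ell^2$ with constant
$$1+k^*+\sum_i1_{I_i}\big|q_i/|p_i|-w_i\big|,$$
which is locally integrable. On the null set where it is infinite, put $c_i=0$. Thus $F$ is a two-point inclusion with $0\notin F(t,0)$, so no solution vanishes on an interval.

For any solution, (7) gives $\frac d{dt}\langle p_i,x\rangle=2^{-i}|p_i||x|$ on $I_i$. If $|x|\le1$, it follows that
$$\langle p_i(t),x(t)\rangle\ge2^{-i}\int_{a+\tau_i}^t|x|-4^{-i},\qquad a+\tau_i\le t<b+\tau_i. \tag{17}$$

Suppose $T<\infty$ and $|x(t)|\le\min\{1,T-t\}$. Letting $t\to T$ in (17) gives $\int_{T-b+a}^T|x|\le2^{-i}$ for every $i$, which is impossible.

Suppose $T=\infty$. Put $W_j=[a+(j-1)h,a+jh]$. Integrating (17) over $W_{j+1}$ gives
$$m_{j+1}\ge\sup_{i:\,j(i)=j}\frac{h\,2^{-i}(m_j-2^{-i})}{\max|p_i|}.$$
The right side is a finite, positive, nondecreasing function of $m_j>0$. Lemma 4.1 completes the proof. ∎

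**Remark 4.4** These failures also occur with a constant radius. We may decrease $r$ to make it $C^1$. Then $x/r$ solves the two-point inclusion with right-hand side $A\xi+F(t,r\xi)/r-(\dot r/r)\xi$, for which the tolerance $1$ cannot be met.

### 4.3 Weighted Shifts

We finish by showing that neither part of Theorem 1 has a converse, and that surjectivity is not necessary.

Let $w$ be positive, bounded and nondecreasing on $(0,\infty)$. Let $S(t)$ be the left shift on $L^2(w^2dy)$. Identify the dual with $L^2(w^{-2}dy)$, so that $S(t)^*$ is the right shift. Then
$$D(s)=\operatorname*{ess\,sup}_{y>0}\frac{w(y+2s)}{w(y+s)}<\infty,$$
and $S(1)$ is not surjective if $w(0+)=0$.

*If $\log w$ is concave, then $(R_T)$ holds.* For $0<\sigma\le s$, concavity gives
$$w(s)\,|S(s-\sigma)^*\varphi|\le w(\sigma)|\varphi|$$
when $\varphi$ is supported in $(0,\sigma)$. It gives the reverse inequality when $\varphi$ is supported in $(\sigma,\infty)$.

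Write an adjoint arc on $[\beta-\delta,\beta]$ as $\psi(s)=p(\beta-s)$, $g(s)=q(\beta-s)$. Estimate the part of $\psi(s)$ on $y<s$ by integrating along characteristics from time $0$. Estimate the part on $y>s$ by integrating back from time $\delta$. This yields
$$w(s)|\psi(s)|\le w(\delta)|\psi(\delta)|+\int_0^\delta w(\sigma)|g(\sigma)|\,d\sigma .$$
For a $k$-arc with $\int_{\beta-\delta}^\beta k\le1/2$, we conclude that $w(\delta/2)|p(\beta-\delta/2)|\le2w(\delta)|p(\beta-\delta)|$. Iteration with $\delta=2a/N$, for large $N$, gives (5).

In particular, $w(y)=e^{-1/y}$ gives a semigroup with the relaxation property which is neither injective nor surjective, and for which $D(s)=e^{1/(2s)}$.

*For a suitable step function $w$, $(R_T)$ fails.* Let $H_0=(1/2,\infty)$, and $H_n=(2^{-n-1},2^{-n}]$ for $n\ge1$. We set $w=w_n$ on $H_n$, starting with $w_0=1$. Choose $\chi_n\in C_c^1$ supported in $H_n\cup H_{n-1}$ and equal to $1$ on the right half of $H_n$. For $\psi_n=e^{\lambda_ny}\chi_n$ we have $(A^*+\lambda_n)\psi_n=-e^{\lambda_ny}\chi_n'$.

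Choose first $\lambda_n\ge n$ large, and then $0<w_n\le w_{n-1}$ small, so that
$$\int_{H_n}(e^{\lambda_ny}\chi_n')^2\le\frac12\int_{H_n}\psi_n^2,\qquad w_{n-1}^{-2}\int_{H_{n-1}}(e^{\lambda_ny}\chi_n')^2\le\frac12w_n^{-2}\int_{H_n}\psi_n^2 .$$
Then $p_n(t)=e^{\lambda_nt}\psi_n$ is a $1$-arc with $|p_n(a)|/|p_n(0)|=e^{\lambda_na}\to\infty$. By Theorem 2 the relaxation property fails, although every $D(s)$ is finite.

## A Appendix

We state the published results used above.

**Theorem A.1** ([3, Chapter III]) A map $\Gamma$ from a measurable space to $\mathcal P(X)$ is measurable, in the sense that $\{t:\Gamma(t)\cap O\neq\emptyset\}$ is measurable for each open $O$, if and only if it has countably many measurable selections whose values are dense in each $\Gamma(t)$. In that case $\operatorname{clco}\Gamma$ is measurable.

**Theorem A.2** ([9, Theorem 1.5]) Suppose a measurable $\Gamma:[\alpha,\beta]\to\mathcal P(X)$ has an integrable selection. Then the integrable selections of $\operatorname{clco}\Gamma$ form the closed convex hull, in $L^1$, of those of $\Gamma$.

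**Theorem A.3** ([5]) Let $(\mathcal W,\rho)$ be a complete metric space and let $\Psi:\mathcal W\to[0,\infty]$ be lower semicontinuous. If $\Psi(w_0)<\infty$ and $\gamma>0$, there is a $w$ such that $\Psi(w)\le\Psi(w_0)$, $\rho(w,w_0)\le\Psi(w_0)/\gamma$, and $\Psi(w')\ge\Psi(w)-\gamma\rho(w,w')$ for all $w'$.

**Theorem A.4** ([1]) Let $x$ be continuous and $f$ integrable. Then (3) holds if and only if, for every $\varphi\in\operatorname{dom}A^*$, the function $\langle\varphi,x\rangle$ is absolutely continuous with derivative $\langle A^*\varphi,x\rangle+\langle\varphi,f\rangle$.

In a Hilbert space, reversing time shows that a continuous $p$ satisfies (4) if and only if, for every $e\in\operatorname{dom}A$, the function $\langle p,e\rangle$ is absolutely continuous and
$$-\tfrac d{dt}\langle p,e\rangle=\langle p,Ae\rangle+\langle q,e\rangle. \tag{18}$$
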